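\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref,a4wide}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\spin}{\mathfrak{s}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\SW}{\mathrm{SW}}

\begin{document}

\title[Algebraic fibrations and covers of Davis]{Algebraic fibrations and the covers \\ of the Davis hyperbolic four-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin and Martelli showed by a computer search that the Seiberg-Witten invariants of the Davis hyperbolic four-manifold $\D$ vanish. We prove the same for every cover of $\D$ of odd degree, with any smooth structure, and show that in even degree only zero-dimensional moduli spaces can contribute. This gives closed hyperbolic four-manifolds with vanishing invariants and arbitrarily large injectivity radius. The proof uses no computer: it combines an explicit algebraic fibration of $\pi_1(\D)$ with a count of solutions on cyclic covers of large prime degree.
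\end{abstract}

\maketitle

\section*{Introduction}

A conjecture of LeBrun \cite{LeBrun} asserts that closed oriented hyperbolic four-manifolds have no non-zero Seiberg-Witten invariants. The first manifolds with this property were found by Agol and Lin \cite{AL}, and more were constructed in \cite{BFS,Zhang}; all of them are built around totally geodesic $L$-spaces. In the opposite direction, there are symplectic four-manifolds which carry a hyperbolic orbifold structure with cone angles $\pi$ \cite{LM2}.

Our starting point is the work of Lin and Martelli \cite{LM} on the Davis manifold $\D$ \cite{Davis}, which has $\chi(\D)=26$, $\sigma(\D)=0$ and $b_1(\D)=24$ \cite{RT}. They proved that all its Seiberg-Witten invariants vanish, by analyzing $864$ adjunction inequalities in about a month of CPU time. As in their paper, the invariants of a closed oriented four-manifold $M$ with $b^+\geq 2$ are for us all the integers
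\[
\SW_{M,\spin}(U^m\gamma_1\cdots\gamma_k),\qquad \gamma_i\in H_1(M;\Z)/\mathrm{tors},
\]
where $\spin$ is a spin$^c$ structure whose moduli space has dimension $2m+k$. We extend their theorem as follows.

\begin{thm}
Let $M$ be a closed oriented smooth four-manifold which is homotopy equivalent to a connected cover of $\D$ of finite degree $n$.
\begin{enumerate}
\item If $n$ is odd, all the Seiberg-Witten invariants of $M$ vanish.
\item For every $n$, the Seiberg-Witten invariants of $M$ defined by moduli spaces of positive dimension vanish.
\end{enumerate}
\end{thm}

The covers need not be regular. Those of odd degree are exactly the ones which are not almost-complex, so LeBrun's conjecture holds for all such covers of $\D$. Already for $n=1$ the statement is stronger than that of \cite{LM}, because it allows any smooth structure. We will also see that $\pi_1(\D)$ is residually a finite $5$-group, which gives the following.

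\begin{cor}
There is a tower of closed hyperbolic four-manifolds whose injectivity radii tend to infinity and whose Seiberg-Witten invariants all vanish.
\end{cor}

By contrast, the injectivity radius of a hyperbolic four-manifold containing a given totally geodesic $L$-space is bounded in terms of that $L$-space.

What we prove is that the invariants with $k\geq1$ vanish, for every $n$. Since the dimension $2m+k$ has the parity of $(\chi+\sigma)/2=13n$, this gives (1). For (2) one also needs $\SW_{M,\spin}(U^m)=0$ for $m>0$. This is the simple type conjecture, recently proved for all closed oriented four-manifolds with $b^+\geq2$ in \cite[Corollary 1.3]{ST}, and we use it nowhere else. No such general statement holds for $k\geq1$: the manifold $K3\#(S^1\times S^3)$ is not almost-complex and has a non-zero invariant with $k=1$, see \cite{OS}.

\medskip

Instead of embedded surfaces we use the fundamental group. An \emph{algebraic fibration} of a group is a homomorphism onto $\Z$ with finitely generated kernel. In Section \ref{davis} we construct one for $\pi_1(\D)$ from a cubic polynomial on $\R^4$. Algebraic fibrations are known for some manifolds tessellated by right-angled $120$-cells \cite{JNW,BM}, and a theorem of Kielak \cite{Kielak} provides one on some finite cover of $\D$. We need one on $\D$ itself, so that all the covers inherit it.

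In Section \ref{gauge} we show that an algebraic fibration forces the invariants with $k\geq1$ to vanish as soon as $b_1\geq3$. On the associated cyclic cover of large prime degree $p$, the dimension of the moduli space is multiplied by $p$ while $b_1$ does not change. This excess of dimension makes the original invariant divisible by $p$. Counting solutions modulo $p$ under a cyclic group action is a well-established technique, due to Fang \cite{Fang}, Ruan and Wang \cite{RW} and Nakamura \cite{Nak,Nak2} among others; see also \cite{Bar}. In particular, \cite{Nak} treats invariants defined by tori in the Jacobian.

\medskip

The criterion of Section \ref{gauge} applies beyond the Davis manifold. The fundamental group of a closed arithmetic hyperbolic four-manifold is virtually special \cite{BHW}, hence virtually RFRS \cite{Agol}, and its first $L^2$-Betti number is zero. By \cite{Kielak,Millson} some finite cover then fibers algebraically and has $b_1\geq3$, so that part (2) of the Theorem holds with this cover in place of $\D$.

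On the other hand, we prove nothing about the zero-dimensional invariants of the covers of $\D$ of even degree. No argument using the fundamental group alone can make these vanish, because every finitely presented group is the fundamental group of a symplectic four-manifold \cite{Gompf}. We also do not know whether the invariants vanish for all hyperbolic four-manifolds which are not almost-complex.

\section{An algebraic fibration of the Davis hyperbolic four-manifold}\label{davis}

This section establishes the two properties of $\Gamma=\pi_1(\D)$ that we need.

\begin{prop}\label{group}
The group $\Gamma$ admits an algebraic fibration. It also contains a decreasing sequence of normal subgroups with trivial intersection whose indices are powers of $5$.
\end{prop}

Since $\D$ has finitely many closed geodesics below any given length, the injectivity radii of the covers corresponding to these subgroups tend to infinity. Hence the Corollary follows from the Theorem.

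\subsection{The fundamental group}
Set $\phi=(1+\sqrt5)/2$ and $\psi=\phi^{-1}=\phi-1$. Let $R\subset\R^4$ consist of the $120$ unit vectors obtained by even permutations of the coordinates from
\[
(\pm1,0,0,0),\qquad \tfrac12(\pm1,\pm1,\pm1,\pm1),\qquad \tfrac12(\pm\phi,\pm1,\pm\psi,0).
\]
This is the root system $H_4$, and we call its elements \emph{roots}. It is preserved by the group $W$ generated by the reflections $r_x$ in the hyperplanes $x^\perp$, for $x\in R$. Note that $-I\in W$.

Let $P$ be the regular hyperbolic $120$-cell with dihedral angles $2\pi/5$, centered at the origin of the ball model, with a facet $F_x$ in the direction of each root $x$. Two facets are adjacent when their roots make an angle $\pi/5$. If $\rho_x$ is the reflection in $F_x$, then $t_x=\rho_xr_x$ is the translation taking $F_{-x}$ to $F_x$. These are the side pairings which define $\D$ \cite{Davis,RT}. They generate $\Gamma$, and $wt_xw^{-1}=t_{wx}$ for $w\in W$.

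A \emph{pentagram} is a cyclic sequence $(y_1,\dots,y_5)$ of unit vectors in a plane, each obtained from the previous one by the same rotation of angle $4\pi/5$. Equivalently,
\begin{equation}\label{rec}
2\langle y_1,y_2\rangle=-\phi,\qquad y_{j+1}=-\phi y_j-y_{j-1}.
\end{equation}
Since $y_{j+1}=-r_{y_j}(y_{j-1})$, all the entries are roots as soon as two consecutive ones are. In this case the five copies of $P$ around the ridge $F_{y_1}\cap F_{-y_5}$ are $P,\ t_{y_1}P,\ t_{y_1}t_{y_2}P$, and so on. By Poincar\'e's polyhedron theorem,
\begin{equation}\label{pres}
\Gamma=\big\langle\, t_x,\ x\in R\ \big|\ t_xt_{-x}=1,\quad t_{y_1}\cdots t_{y_5}=1\text{ for every pentagram of roots}\,\big\rangle.
\end{equation}

Every homogeneous cubic polynomial $f$ on $\R^4$ defines a homomorphism $\Gamma\to\R$ by $t_x\mapsto f(x)$. Indeed $f$ is odd, and on each great circle it is a combination of $e^{\pm i\theta}$ and $e^{\pm3i\theta}$, so its sum over a pentagram is zero.

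\subsection{A symmetry group of order nine}
Consider the six roots
\begin{align*}
e_1&=(1,0,0,0),& e_2&=\tfrac12(-1,1,1,1),& e_3&=\tfrac12(-1,-1,-1,-1),\\
e_4&=\tfrac12(0,-\phi,\psi,1),& e_5&=\tfrac12(0,\psi,1,-\phi),& e_6&=\tfrac12(0,1,-\phi,\psi).
\end{align*}
Each row sums to zero, and the two rows span orthogonal planes. From now on we describe $x\in\R^4$ by the numbers $x_i=2\langle x,e_i\rangle$, and write $x=(x_1,x_2,x_3\mid x_4,x_5,x_6)$. In these coordinates $2\langle x,y\rangle=\frac13\sum x_iy_i$. The rotations $r_{e_1}r_{e_2}$ and $r_{e_4}r_{e_5}$ generate a subgroup $H\cong\Z/3\times\Z/3$ of $W$, which permutes cyclically the two triples of coordinates, independently of each other.

For $x=(z\mid w)$ set $x'=(w\mid -z)$. This is an isometry of $\R^4$ which normalizes $H$, and $x''=-x$. Define
\begin{align*}
a&=(2,-1,-1\mid0,0,0),& b&=(\phi,-\phi,0\mid\psi,-\psi,0),\\
c&=(\phi,-1,-\psi\mid-1,1,0),& d&=(-\phi,\psi,1\mid-1,1,0).
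\end{align*}
The following two sequences satisfy \eqref{rec}. Next to each vector we record its $H$-orbit.
\[
\begin{array}{lr@{\qquad\qquad}lr}
\Pi_1&&\Pi_2&\\ \hline
(2,-1,-1\mid0,0,0)&a&(\phi,-\phi,0\mid\psi,-\psi,0)&b\\
(-\phi,0,\phi\mid\psi,-\psi,0)&b&(-\phi,1,\psi\mid-1,0,1)&-c\\
(\psi,1,-\phi\mid-1,1,0)&d&(1,0,-1\mid1,\psi,-\phi)&c'\\
(\psi,-\phi,1\mid1,-1,0)&-c&(0,-1,1\mid-\psi,-1,\phi)&d'\\
(-\phi,\phi,0\mid-\psi,\psi,0)&-b&(-1,\phi,-\psi\mid0,1,-1)&-d
\end{array}
\]
Applying $x\mapsto x'$ gives two more pentagrams $\Pi_1'$ and $\Pi_2'$.

The vectors $a$ and $b$ are roots, being $(1,0,0,0)$ and $\frac12(\phi,-1,-\psi,0)$ in the original coordinates. Taking $\Pi_1,\Pi_2,\Pi_1',\Pi_2'$ in this order, each has two consecutive entries already known to be roots, and so consists of roots. The $H$-orbits of
\[
\pm a,\ \pm a',\qquad \pm b,\ \pm b',\ \pm c,\ \pm c',\ \pm d,\ \pm d'
\]
are distinct. The first four have $3$ elements and the other twelve have $9$, so they account for all $120$ roots.

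\subsection{The fibration}
The four $H$-invariant cubics
\[
x_1x_2x_3,\quad x_4x_5x_6,\quad (x_1-x_2)(x_2-x_3)(x_3-x_1),\quad (x_4-x_5)(x_5-x_6)(x_6-x_4)
\]
take on $(c,d,c',d')$ the linearly independent lists of values
\[
(1,-1,0,0),\quad(0,0,-1,1),\quad(\sqrt5,\sqrt5,-2,-2),\quad(-2,-2,-\sqrt5,-\sqrt5).
\]
Hence there is an $H$-invariant homogeneous cubic $f$ with
\[
f(c)=4,\qquad f(d)=1,\qquad f(c')=2,\qquad f(d')=1.
\]
Its sum over each of our four pentagrams is zero, which gives
\[
f(a)=3,\qquad f(b)=2,\qquad f(a')=1,\qquad f(b')=8.
\]
We obtain a surjective homomorphism $\beta\colon\Gamma\to\Z$, with $1\leq|\beta(t_x)|\leq8$ for every root $x$.

We study its kernel by means of ascending links, as in \cite{BNS,BB}. Think of $\beta$ as a height function on the Cayley graph of \eqref{pres}. A pentagram of roots gives a loop whose five vertices have heights $f(y_1)+\dots+f(y_j)$, for $j=0,\dots,4$. Let $L$ be the graph whose vertices are the roots with $f>0$, and in which $y_1$ is joined to $-y_5$ whenever these heights are positive for $j=1,\dots,4$.

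\begin{lemma}\label{link}
The graph $L$ is connected.
\end{lemma}

\begin{proof}
Suppose that the loop of a pentagram has a unique lowest vertex, lying between the edges $y_j$ and $y_{j+1}$. A cyclic shift of the pentagram then shows that $-y_j$ and $y_{j+1}$ are joined in $L$. Similarly, if there is a unique highest vertex between $y_j$ and $y_{j+1}$, the pentagram $(-y_1,\dots,-y_5)$ shows that $y_j$ and $-y_{j+1}$ are joined. We get the following edges of the quotient $L/H$.
\[
\begin{array}{c|l|l|c|c}
&\text{orbits}&\text{heights}&\text{lowest vertex}&\text{highest vertex}\\ \hline
\Pi_1&a,\ b,\ d,\ -c,\ -b&0,\ 3,\ 5,\ 6,\ 2&\{b,a\}&\{d,c\}\\
\Pi_2&b,\ -c,\ c',\ d',\ -d&0,\ 2,\ -2,\ 0,\ 1&\{c,c'\}&\{b,c\}\\
\Pi_1'&a',\ b',\ d',\ -c',\ -b'&0,\ 1,\ 9,\ 10,\ 8&\{b',a'\}&\{d',c'\}\\
\Pi_2'&b',\ -c',\ -c,\ -d,\ -d'&0,\ 8,\ 6,\ 2,\ 1&\{d',b'\}&\{b',c'\}
\end{array}
\]
They connect all eight vertices of $L/H$, so $H$ acts transitively on the components of $L$. As $H$ is abelian, all the components have the same stabilizer. It contains the stabilizers of $a$ and of $a'$, which are the two factors of $H$. Therefore there is only one component.
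\end{proof}

By Lemma \ref{link}, any two upper neighbours of a vertex of height $h$ in the Cayley graph are joined by a path with heights in $[h+1,h+32]$. Conjugation by $-I$ is an automorphism of the Cayley graph which reverses $\beta$. So any two lower neighbours are joined by a path with heights in $[h-32,h-1]$.

Take a path between two elements of $\ker\beta$. If its minimal height is $h<-32$, we can bypass every vertex of height $h$ using vertices with heights in $(h,0)$. Repeating this, we make all heights at least $-32$. In the same way we then remove the vertices above height $32$, introducing only vertices of positive height. Thus $\ker\beta$ lies in a single component of the subgraph $\{|\beta|\leq32\}$. It acts freely on this connected graph with finite quotient, so it is finitely generated. This proves the first assertion of Proposition \ref{group}.

\subsection{A tower of covers of odd degree}
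For the second assertion we reduce modulo $\sqrt5$, an idea which appears in \cite{EM,RT}. Choose simple roots $v_1,\dots,v_4\in R$, with $v_1,v_2,v_3$ of type $H_3$. Let $x$ be the root orthogonal to $v_1,v_2,v_3$ with $\langle x,v_4\rangle>0$, and let $v_5\in\R^{4,1}$ be the inward unit normal of $F_x$ in the hyperboloid model. Write $B=2\langle\cdot,\cdot\rangle$. The reflections $v\mapsto v-B(v,v_i)v_i$ generate the Coxeter group $[5,3,3,5]$, which contains $W$ and $\Gamma$. It preserves $\Lambda=\bigoplus_i\Z[\phi]v_i$, which contains $R$.

We have $B(v_5,v_i)=0$ for $i\leq3$ and $B(v_5,v_4)=-\phi$. Also $B(x,v_4)=\psi$, because $r_{v_4}(x)$ makes an angle $\pi/5$ with $x$. So the orthogonal projection of $v_5$ to $\R^4$ is $-\phi^2x$, and $\nu=v_5-x$ satisfies
\[
B(\nu,v_i)=0\ \ (i\leq3),\qquad B(\nu,v_4)=-\sqrt5,\qquad B(\nu,v_5)=2+2\phi^2=2\sqrt5\,\phi.
\]
Hence $\nu$ lies in the radical of $B$ on $\bar\Lambda=\Lambda/\sqrt5\Lambda\cong\mathbb F_5^5$, and is fixed there by the whole Coxeter group. Moreover $\rho_x$ and $r_x$ induce the same map on $\bar\Lambda/\langle\nu\rangle$.

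It follows that $t_x$ and its $W$-conjugates, which generate $\Gamma$, act trivially on both $\langle\nu\rangle$ and $\bar\Lambda/\langle\nu\rangle$. So the image of $\Gamma$ in $GL(\bar\Lambda)$ is a $5$-group. The kernel of $GL(\Lambda/5^j\Lambda)\to GL(\bar\Lambda)$ is a $5$-group as well. The kernels of the actions of $\Gamma$ on $\Lambda/5^j\Lambda$, for $j\geq1$, therefore have the required properties. This completes the proof of Proposition \ref{group}.

\section{Gauge-theoretic aspects}\label{gauge}

We now prove the following vanishing criterion, in which hyperbolic geometry plays no role.

\begin{prop}\label{criterion}
Let $M$ be a closed connected oriented smooth four-manifold with $b^+\geq2$ and $b_1\geq3$, whose fundamental group admits an algebraic fibration. Then
\[
\SW_{M,\spin}(U^m\gamma_1\cdots\gamma_k)=0
\]
for all $\spin$, all $m\geq0$ and $k\geq1$, and all $\gamma_1,\dots,\gamma_k\in H_1(M;\Z)/\mathrm{tors}$.
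\end{prop}

A manifold $M$ as in the Theorem satisfies these hypotheses. Indeed $b_1\geq24$ and $b^+=13n-1+b_1$. The fibration of Proposition \ref{group} restricts to a multiple of a fibration of $\pi_1(M)$, because finite generation of the kernel passes to subgroups of finite index. By the discussion in the Introduction, it therefore only remains to prove Proposition \ref{criterion}.

\subsection{The invariants}\label{setup}
We refer to \cite{Mor} for the basic theory. Fix a metric, a spin$^c$ structure $\spin$ and a smooth spin$^c$ connection $A_0$. A configuration is a pair $(\alpha,\Phi)$ of class $L^2_4$, where $\Phi$ is a positive spinor and the real one-form $\alpha$ stands for the connection $A_0+2\pi i\alpha$. A gauge transformation $\theta\colon M\to\R/\Z$ acts by
\[
(\alpha,\Phi)\mapsto(\alpha-d\theta,\ e^{2\pi i\theta}\Phi).
\]
Let $\B$ be the Hilbert manifold of gauge classes with $\Phi\not\equiv0$. The harmonic part of $\alpha$ defines a fibration with connected fibers
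\[
\B\to\T=H^1(M;\R)/H^1(M;\Z).
\]
We write $\B_T$ for the preimage of $T\subset\T$.

The Seiberg-Witten equations, perturbed by a self-dual form $\eta$, define a Fredholm section of a Hilbert bundle over $\B$. The determinant line of the linearized equations is defined and orientable over all of $\B$. We fix a generic $\eta$, so that there are no reducible solutions and the zero set $\M$ is compact and transversely cut out.

Fix a base point $o\in M$. Up to sign, $U$ is the first Chern class of the line bundle $\LL\to\B$ whose sections are the functions of $(\alpha,\Phi)$ which get multiplied by $e^{2\pi i\theta(o)}$ under a gauge transformation $\theta$. A \emph{path section} of $\LL$ is a finite sum of functions
\[
\ell\big(\Phi(\delta(1))\big)\exp\Big(2\pi i\int_\delta\alpha\Big),
\]
where $\delta$ is a smooth path starting at $o$ and $\ell$ is a complex linear functional on the spinors at $\delta(1)$. At each point of $\B$ some path section is non-zero. By compactness a finite-dimensional space of path sections generates $\LL$ along $\M$, so by Sard's theorem we can use them to cut down submanifolds of $\M$ transversely.

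Suppose that $\dim\M=2m+k$ and that $\gamma_1,\dots,\gamma_k$ are part of a basis of $H_1(M;\Z)/\mathrm{tors}=H^1(\T;\Z)$. Their product is Poincar\'e dual to the connected subtorus $\{\gamma_1=\dots=\gamma_k=0\}$ of $\T$. For a generic translate $T$ of this subtorus and generic path sections $\lambda_1,\dots,\lambda_m$, the invariant is the signed count
\begin{equation}\label{count}
\SW_{M,\spin}(U^m\gamma_1\cdots\gamma_k)=\pm\#\big(\M\cap\B_T\cap\{\lambda_1=\dots=\lambda_m=0\}\big).
\end{equation}

\subsection{Counting modulo $p$}
Let $p$ be an odd prime, $G=\langle g\rangle$ a cyclic group of order $p$, and $\zeta=e^{2\pi i/p}$. Write the regular representation as $\R[G]=\R\oplus N$. Every real representation of $G$ is the sum of its invariant part and a complementary \emph{moving part}. The latter has a canonical complex structure, in which the eigenvalues of $g$ are among $\zeta,\dots,\zeta^{(p-1)/2}$, and equivariant linear maps are complex linear on moving parts. So an orientation of the determinant line of an equivariant Fredholm operator amounts to one for its invariant part. When the invariant part is an isomorphism, such an orientation determines a sign.

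The next lemma is a form of the classical congruence for the degree of an equivariant map.

\begin{lemma}\label{modp}
Let $s$ be a smooth $G$-equivariant Fredholm section of a Hilbert bundle over a Hilbert manifold, with compact zero set and with index $q(p-1)$ for some $q\geq1$. Suppose that the determinant line of $Ds$ has a $G$-invariant orientation along the zero set. Suppose also that, at every zero fixed by $G$, the operator $Ds$ is an isomorphism on invariant parts and has equivariant index $qN$. Then the signed number of fixed zeros is divisible by $p$.
\end{lemma}

\begin{proof}
Let $Z$ be the zero set. By compactness there is a finite-dimensional $G$-invariant space $V$ of smooth sections which spans the cokernel of $Ds$ at every point of $Z$. Near $Z\times\{0\}$, the set $\{(x,v):s(x)+v(x)=0\}$ is a finite-dimensional $G$-manifold with an invariant orientation. Let $Y$ be a compact invariant neighbourhood of $Z\times\{0\}$ in it, with smooth boundary. The projection $Y\to V$ has zero set $Z\times\{0\}$, where its derivative has the same kernel and cokernel as $Ds$.

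Let $F\colon Y\to V\oplus qN$ be this projection followed by the inclusion of $V$. The source and target have the same dimension. Since $q\geq1$, the map $F$ misses points arbitrarily close to $0$, so its degree over $0$ is zero.

At a fixed zero, the tangent space of $Y$ is isomorphic to $V\oplus qN$ as a representation. In an equivariant chart around each fixed zero, add to $F$ a small generic equivariant linear map between the moving parts, multiplied by an invariant cutoff function. This does not change $F$ on $Y^G$, and it makes the fixed zeros nondegenerate. Their signs are those of the statement, because complex isomorphisms preserve orientation.

The other zeros now form a compact subset of $Y\setminus Y^G$, where $G$ acts freely. A small equivariant perturbation supported there makes them nondegenerate too, and they then come in orbits of $p$ points with equal signs. As the total count is zero, the lemma follows.
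\end{proof}

\subsection{Cyclic covers}\label{cyclic}
Let $\beta\colon\pi_1(M)\to\Z$ be an algebraic fibration with kernel $K$. We also write $\beta$ for the corresponding harmonic one-form. Let $\pi\colon\tilde M\to M$ be the cover defined by $\beta$ modulo $p$, with deck group $G$. If $\mu$ denotes the monodromy on the finite-dimensional space $H_1(K;\Q)$, then
\[
b_1(M)=1+\dim\ker(\mu-1),\qquad b_1(\tilde M)=1+\dim\ker(\mu^p-1).
\]
These numbers agree for all large primes $p$, and we fix such a prime. Then $\pi^*$ is an isomorphism on $H^1(\,\cdot\,;\R)$, the group $G$ acts trivially on $H^1(\tilde M;\R)$, and the torus associated with $\tilde M$ is
\[
\tilde\T=\T/\langle\beta/p\rangle.
\]
For a suitable generator $g$ there is a map $h\colon\tilde M\to\R/\Z$ with $dh=\pi^*\beta/p$ and $h\circ g=h+1/p$.

We pull back to $\tilde M$ the metric, $\spin$, $A_0$ and $\eta$. The group $G$ acts on the resulting space $\tilde\B$, and the equations are equivariant. The absence of reducible solutions means that a certain harmonic self-dual form is non-zero, and this is preserved by pull-back. So the solutions form a compact subset of $\tilde\B$. We will not need them to be transversely cut out.

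\begin{lemma}\label{fixed}
Pull-back identifies $\B$ with the fixed set $\tilde\B^G$.
\end{lemma}

\begin{proof}
Represent a fixed point by $(\alpha,\Phi)$ with $d^*\alpha=0$. The form $g^*\alpha-\alpha$ is closed and coclosed, and its harmonic part is zero because $G$ acts trivially on $H^1(\tilde M;\R)$. So $\alpha$ is invariant, and the gauge transformation relating $(\alpha,\Phi)$ to $g^*(\alpha,\Phi)$ is constant. Hence $g^*\Phi=\zeta^j\Phi$ for some $j$. The gauge equivalent configuration
\begin{equation}\label{twist}
\big(\alpha+j\,\pi^*\beta/p,\ e^{-2\pi ijh}\Phi\big)
\end{equation}
is invariant, so it is pulled back from $M$.

A gauge transformation between two irreducible configurations is unique. If both are pulled back, it is therefore invariant and descends to $M$. This proves injectivity. Finally, the invariant part of a gauge slice on $\tilde M$ is a gauge slice on $M$, so the identification is smooth.
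\end{proof}

For $y\in\pi^{-1}(o)$, let $\LL_y\to\tilde\B$ be the line bundle associated with the base point $y$. By lifting paths, a path section $\lambda$ gives a section $\lambda^y$ of $\LL_y$, and
\begin{equation}\label{equiv}
\lambda^y(g^*\alpha,g^*\Phi)=\lambda^{gy}(\alpha,\Phi),\qquad \lambda^y\circ\pi^*=\lambda.
\end{equation}
Thus $(\lambda^y)_y$ is an equivariant section of $\bigoplus_y\LL_y$. The fiber of this bundle at a fixed point is $\C[G]=2\R[G]$.

\subsection{The vanishing}
We first treat two special cases of Proposition \ref{criterion}.

\begin{lemma}\label{cases}
Let $\beta$ be an algebraic fibration, and let $\gamma_1,\dots,\gamma_k$ be part of a basis of $H_1(M;\Z)/\mathrm{tors}$. The invariant \eqref{count} vanishes in each of the following cases:
\begin{enumerate}
\item[(i)] $k\geq1$ and $\beta(\gamma_1)=\dots=\beta(\gamma_k)=0$;
\item[(ii)] $k=b_1(M)\geq3$.
\end{enumerate}
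\end{lemma}

\begin{proof}
It suffices to show that \eqref{count} is divisible by every large prime $p$. Fix $p$ as in Section \ref{cyclic}, and then choose $T$ and $\lambda_1,\dots,\lambda_m$ as in Section \ref{setup}. Let $\mathcal X\subset\tilde\B$ be the part lying over $\pi^*T\subset\tilde\T$. It is a connected invariant submanifold of codimension $k$, and $G$ acts trivially on its normal spaces at fixed points. By Lemma \ref{fixed},
\begin{equation}\label{components}
\mathcal X^G=\bigcup_{j=0}^{p-1}\B_{T+j\beta/p}.
\end{equation}

Let $s$ be the equivariant section over $\mathcal X$ formed by the Seiberg-Witten equations and all the $\lambda_i^y$, for $1\leq i\leq m$ and $y\in\pi^{-1}(o)$. Its zero set is compact. At a fixed point, the linearized equations with gauge fixing are the pull-back of an elliptic operator on $M$ of index $2m+k$. Twisting by a flat line bundle does not change the index, so their equivariant index is $(2m+k)\R[G]$. The equivariant index of $Ds$ is therefore
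\begin{equation}\label{index}
(2m+k)\R[G]-k\R-2m\R[G]=kN,
\end{equation}
and its numerical index is $k(p-1)$ everywhere.

The determinant line is orientable over all of $\mathcal X$. Its orientations are $G$-invariant, because $\mathcal X$ is connected and $p$ is odd. Such an orientation induces one for the invariant part of the operator over all of $\B_T$. Since $\B_T$ is connected, this agrees up to an overall sign with the orientation used in \eqref{count}.

\smallskip
\emph{Case} (i). Here $\beta$ is tangent to $T$, so $\mathcal X^G=\B_T$. By \eqref{equiv}, the restriction of $s$ to the fixed set is the transverse section whose zeros are counted in \eqref{count}. We conclude by \eqref{index} and Lemma \ref{modp} with $q=k$.

\smallskip
\emph{Case} (ii). Here $T$ is a point and \eqref{components} has $p$ components. We add equations which select one of them. Choose $T$ so that all the points $T+j\beta/p$ are regular values of $\M\to\T$, and change $A_0$ so that $T=\{0\}$. Choose $\lambda_1,\dots,\lambda_m$ and one more path section $\lambda_0$ generically, so that in addition $\lambda_0,\dots,\lambda_m$ have no common zero on any of the $2m$-dimensional manifolds $\M\cap\B_{T+j\beta/p}$.

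Now $\mathcal X$ is the quotient by constant gauge transformations of the space of pairs $(\alpha,\Phi)$ with $\alpha$ coexact and $\Phi\not\equiv0$. In this gauge all the $\LL_y$ become the same line bundle $\LL_0$, so it makes sense to require that
\begin{equation}\label{extra}
\lambda_0^y(\alpha,\Phi)\ \text{ is independent of }y\in\pi^{-1}(o).
\end{equation}
This is the vanishing of an equivariant section of $\LL_0\otimes(\C[G]/\C)$. Let $s_+$ be $s$ together with this section.

By \eqref{twist}, the $j$-th component of \eqref{components} is given in this gauge by $g^*\alpha=\alpha$ and $g^*\Phi=\zeta^j\Phi$. On it we have $\lambda_0^{gy}=\zeta^j\lambda_0^y$ by \eqref{equiv}. If $j\neq0$, condition \eqref{extra} forces $\lambda_0^y=0$. A zero of $s_+$ in this component would thus give a common zero of $\lambda_0,\dots,\lambda_m$ on $\M\cap\B_{T+j\beta/p}$, and there is none.

If $j=0$, condition \eqref{extra} holds automatically, and the fiber of the additional bundle is $2N$, which has no invariant part. So the fixed zeros of $s_+$ are exactly the points counted in \eqref{count}, with the same signs up to an overall one. By \eqref{index}, the equivariant index of $Ds_+$ at these points is $(k-2)N$. We conclude by Lemma \ref{modp} with $q=k-2\geq1$.
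\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
Fix $\spin$, $m$ and $1\leq k\leq b_1$, and regard the invariant as an element $\omega\in\Lambda^kH^1(M;\Q)$. If $k=b_1$, then $\omega=0$ by Lemma \ref{cases}(ii).

Suppose that $k<b_1$. For every algebraic fibration $\beta$, Lemma \ref{cases}(i) says that $\omega$ restricts to zero on the hyperplane $\ker\beta\subset H_1(M;\Q)$. Equivalently, $\beta\wedge\omega=0$. By Bieri, Neumann and Strebel \cite{BNS}, the algebraic fibrations are the primitive integral points of an open cone in $H^1(M;\R)$. This cone is non-empty by hypothesis, so the fibrations span $H^1(M;\Q)$. Hence $\beta\wedge\omega=0$ for all $\beta\in H^1(M;\Q)$, and since $k<b_1$ this gives $\omega=0$.
\end{proof}

\end{document}
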